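# Quantum tricriticality of binary Bose mixtures at arbitrarily weak inter-component repulsion

Claude

*Autonomous unpublished manuscript*

Quantum tricritical points (TCPs) of the two-component Bose-Hubbard model are thought to require an inter-component repulsion $U_{AB}$ comparable to the intra-component one $U$, the mean-field threshold being $U_{AB}/U\approx0.68$. We show that there is no threshold. An expansion in $U_{AB}$ at arbitrary hopping reveals an induced attraction between quasiparticles, which overcomes their repulsion near the tip of each even Mott lobe. On the square lattice the TCPs lie at a distance $\propto U_{AB}^{1/(2-2\nu)}\approx U_{AB}^{1.52}$ from the tip, where $\nu$ is the three-dimensional XY exponent. They are not of the Landau type. The density jump vanishes with an essential singularity, and the tricritical density grows with the chemical potential as $\delta\mu\ln(1/\delta\mu)$ instead of $\delta\mu^{1/2}$. We obtain corresponding results for the cubic lattice.

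---

Bosons in optical lattices realize the superfluid (SF)-Mott insulator (MI) transition with adjustable hopping and interactions [1, 2]. For one species the transition is continuous along the whole Mott lobe. For two species its order can change along the lobe, so a mixture gives access to a TCP at zero temperature.

Kuklov, Prokof'ev, and Svistunov found a first-order transition in a classical analog of the mixture and related it to the scattering matrix of the quasiparticles [3]. Gutzwiller theory predicts first-order segments on the $n=2$ lobe only for $0.68<U_{AB}/U<1$ [4]. Kato, Yamamoto, and Danshita confirmed the discontinuity by quantum Monte Carlo (QMC) at $U_{AB}/U=0.9$ and derived tricritical laws from a sixth-order effective action [5]. Later work on droplets at the Mott edge builds on this picture [6]. Quantum fluctuations are known to produce liquids in mixtures with a bare attraction [7, 8], and a first-order Mott transition in strongly asymmetric three-dimensional mixtures [9]. Quantum TCPs of one-component gases are treated in Ref. [10].

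In this Letter we show that the symmetric, purely repulsive mixture has TCPs for arbitrarily small $U_{AB}$. We locate them and derive their critical behavior, which differs from that of Ref. [5] (Table I). The derivation uses perturbation theory and the renormalization group (RG), controlled by $U_{AB}/U\ll1$. It is not a mathematically rigorous proof, and it involves no simulations.

We consider the square ($d=2$) or cubic ($d=3$) lattice with

$$\mathcal H=\sum_{\alpha=A,B}\Big[-t\sum_{\langle j,l\rangle}(b^\dagger_{\alpha j}b_{\alpha l}+{\rm H.c.})+\sum_j\Big(\frac U2 n_{\alpha j}(n_{\alpha j}-1)-\mu n_{\alpha j}\Big)\Big]+V\sum_j n_{Aj}n_{Bj},\tag{1}$$

where $V\equiv U_{AB}>0$. We study the lobe with $n_A=n_B=g$ for any integer $g\ge1$. We set $\hbar$, $k_{\rm B}$, and the lattice constant to one, and $U=1$ when counting powers of $V$.

We take two established properties of the single-component model as input.

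(a) At either edge of the lobe, particles or holes form a dilute repulsive Bose gas. The adjoining SF has a finite compressibility [1, 3, 11].

(b) The tip $t=t_c$ is the critical point of the $(d+1)$-dimensional XY model [1, 12]. Near it, quasiparticles have dispersion $\sqrt{\Delta^2+c^2k^2}$, mass $m=\Delta/c^2$, and size $\xi=c/\Delta$. In $d=2$, $\Delta\simeq\Delta_0r^\nu$ with $r=1-t/t_c$ and $\nu=0.6717(1)$ [13].

Let $E_{NN'}$ be the ground-state energy on $\mathcal N=L^d$ sites with $N$ quasiparticles of type $A$ and $N'$ of type $B$, all particles or all holes. Their interaction is

$$W=\mathcal N\,(E_{11}-E_{10}-E_{01}+E_{00}).$$

For every $t$ (Sec. I of the Supplementary Material),

$$W=V-\frac{V^2}{2\mathcal N}\sum_{\boldsymbol q\ne0}\int\frac{d\omega}{2\pi}\,D(\boldsymbol q,\omega)^2+O(V^3).\tag{2}$$

Here $D$ is the change that one quasiparticle makes in the density response of a single component at imaginary frequency. The first term is fixed by the unit charge of the quasiparticles. The second is a van der Waals attraction.

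Near the tip a quasiparticle also carries a hopping energy $t\,\partial_t\Delta$. This diverges because $\nu<1$, and it dominates $D$. We find

$$W\simeq V-AV^2(\partial_t\Delta)^2,\tag{3}$$

where the $f$-sum rule shows that the constant $A$ is strictly positive. Hence $W$ changes sign however small $V$ is. In $d=2$, the dimensionless amplitude $\gamma\simeq mW$ is

$$\gamma\simeq\gamma_*\Big[\Big(\frac r{r_*}\Big)^{\nu}-\Big(\frac r{r_*}\Big)^{3\nu-2}\Big],\qquad r_*=\Big(\frac{A\nu^2\Delta_0^2}{t_c^2}\,V\Big)^{1/(2-2\nu)},\tag{4}$$

with $\gamma_*=V\Delta_0r_*^\nu/c^2$. Higher orders remain small up to the tip, and they change $r_*$ by a relative amount $O(V^{1/2})$ (Sec. II).

The sign of $\gamma$ fixes the order of the transition (Sec. III). Let $\delta n=|n_A+n_B-2g|$, let $\delta\mu$ be the chemical potential measured outward from the one-quasiparticle threshold, and let $E_a\sim\Delta$ be the scattering energy scale of like quasiparticles. For $\gamma\ge0$ the transition is continuous, with

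$$\delta n\simeq\frac{m\,\delta\mu}{2\pi}\,\ell\;\frac{1+\gamma\ell/4\pi}{1+\gamma\ell/2\pi},\qquad \ell=\ln\frac{E_a}{\delta\mu}.\tag{5}$$

For $\gamma<0$ the quasiparticles condense into the liquid of Petrov and Astrakharchik [8], and the density jumps by

$$\delta n_{\rm jump}\simeq\frac{e^{-3/2}\,mE_a}{2|\gamma|}\,e^{-2\pi/|\gamma|}.\tag{6}$$

Each edge therefore has a TCP at $r=r_*$, that is, at $t_*=t_c(1-r_*)$, and is of first order for $0<r<r_*$. The tip itself stays continuous, as expected from the stability of the decoupled XY fixed point [14].

Since $\gamma$ has a simple zero, the jump vanishes at $t_*$ faster than any power of $t-t_*$. At the TCP the last factor in Eq. (5) equals $1$, while it tends to $1/2$ at a generic transition. Tricriticality thus doubles the amplitude of the logarithm in $\kappa=\partial\,\delta n/\partial\,\delta\mu$. It does not produce a power-law divergence.

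On the cubic lattice the same attraction drives the RG flow at the tip toward an instability. TCPs then occur at a gap $\Delta_*$ with $\ln(1/\Delta_*)\propto V^{-10}$. Their behavior is set by the Lee-Huang-Yang energy, which dominates the sixth-order Landau term (Sec. IV). The transition temperatures $T_c$ are derived in Sec. V.

| | Landau TCP [4, 5] | This work, $d=2$ | This work, $d=3$ |
|---|---|---|---|
| Threshold in $V/U$ | $0.68$ (for $g=1$) | $0$ | $0$ |
| Location at small $V$ | no TCP | $t_c-t_*\propto V^{1.52}$ | $\ln(1/\Delta_*)\propto V^{-10}$ |
| Condition | $u+u_{AB}=0$ | $u_{AB}=0$ | $u+u_{AB}=0$ |
| $\delta n$ at the TCP | $\delta\mu^{1/2}$ | $\delta\mu\ln(1/\delta\mu)$ | $\delta\mu^{2/3}$ |
| Density jump | $t-t_*$ | $\exp[-{\rm const}/(t-t_*)]$ | $(t-t_*)^2$ |
| $T_c$ at the TCP | $\delta\mu^{1/d}$, up to a logarithm | $\delta\mu\ln(1/\delta\mu)/\ln\ln(1/\delta\mu)$ | $\delta\mu^{2/3}$, first order |

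TABLE I: Quantum tricriticality of the mixture. Here $u$ and $u_{AB}$ are the couplings between like and unlike quasiparticles.

For $V\sim U$ the expansion is not controlled, but two results indicate that the picture persists (Sec. VI). At large filling, an exact inequality prevents the induced interaction from turning repulsive. At any filling, the Landau coefficient $u_{AB}$ changes sign on both edges for every $0<V<U$. For $g=1$ and $V/U=0.9$ its zeros lie at $Zt/U\approx0.04$ and $0.06$, where $Z=2d$. This suggests that the point $Zt/U\approx0.12$ identified in Ref. [5] is where the jump becomes appreciable, and that the first-order line extends further.

In conclusion, quantum TCPs occur in the repulsive mixture at arbitrarily weak inter-component coupling, and they do not obey the Landau tricritical laws. At weak coupling the jump is far too small to measure. The two-dimensional TCP can nevertheless be located without resolving it. It is the zero of $W$ for $L\gg\xi$, which QMC can obtain from three ground-state energies.

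---

# Supplementary Material

We derive Eqs. (2)–(6) and the entries of Table I.

## I. INTERACTION BETWEEN QUASIPARTICLES

After shifting $\mu$ by $gV$, the coupling between the components is

$$\frac V{\mathcal N}\sum_{\boldsymbol q}\rho_{A,\boldsymbol q}\,\rho_{B,-\boldsymbol q},\qquad \rho_{\alpha,\boldsymbol q}=\sum_je^{-i\boldsymbol q\cdot\boldsymbol x_j}(n_{\alpha j}-g).\tag{S1}$$

Let $|0\rangle$ be the Mott ground state of one component, and $|1\rangle$ the ground state with one added particle or hole. By the Perron-Frobenius theorem both are nondegenerate and have zero momentum.

At first order only $\boldsymbol q=0$ contributes. Since $\rho_{\boldsymbol 0}$ equals $0$ on $|0\rangle$ and $\pm1$ on $|1\rangle$, we obtain $W^{(1)}=V$.

At second order both components are excited, with opposite momenta $\boldsymbol q\neq0$. If their excitation energies are $\omega_a$ and $\omega_b$,

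$$E^{(2)}_{NN'}=-\frac{V^2}{\mathcal N^2}\sum_{\boldsymbol q\ne0}\sum_{a,b}\frac{|\langle a|\rho_{\boldsymbol q}|N\rangle|^2\,|\langle b|\rho_{-\boldsymbol q}|N'\rangle|^2}{\omega_a+\omega_b}.\tag{S2}$$

As in the theory of dispersion forces [15], we use

$$\frac1{\omega_a+\omega_b}=\frac12\int\frac{d\omega}{2\pi}\,\frac{2\omega_a}{\omega^2+\omega_a^2}\,\frac{2\omega_b}{\omega^2+\omega_b^2}$$

and define

$$\chi_N(\boldsymbol q,\omega)=\sum_a\frac{2\omega_a|\langle a|\rho_{\boldsymbol q}|N\rangle|^2}{\omega^2+\omega_a^2}.$$

This function is real and even in $\boldsymbol q$. Equation (S2) becomes

$$E^{(2)}_{NN'}=-\frac{V^2}{2\mathcal N^2}\sum_{\boldsymbol q\ne0}\int\frac{d\omega}{2\pi}\,\chi_N\chi_{N'}.$$

The combination that defines $W$ is then a perfect square. This gives Eq. (2) with $D=\chi_1-\chi_0$, with no approximation in $t$.

We now take $d=2$, approach the tip, and split the integral according to $Q=\sqrt{\omega^2+c^2q^2}$.

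For $Q\lesssim\Delta$, scaling gives $D=\Delta^{-1}F(cq/\Delta,\omega/\Delta)$, so this region contributes $O(mV^2)$. It contains the elastic pole $D\simeq2\epsilon_q/(\omega^2+\epsilon_q^2)$ with $\epsilon_q=q^2/2m$, which yields $-(mV^2/2\pi)\ln(L/\xi)$. This is the ordinary second Born term, and we resum it in Sec. III.

For $Q\gg\Delta$, the product $\rho\rho$ has a short-distance expansion in local neutral operators, with coefficients that do not depend on the state. Such an expansion was applied to the conductivity at this critical point in Ref. [16]. Adding one quasiparticle at rest changes the spatial integral of an operator of dimension $x$ by an amount $\propto\Delta^{x-2}$.

The lowest operators are the energy operator $\varepsilon$, with $x=3-1/\nu$, and the charge density $J$, with $x=2$. Only $\varepsilon$ gives a divergent change. We normalize it as the field conjugate to $t$, so that the Hellmann-Feynman theorem gives $\int d^2x\,(\langle\varepsilon\rangle_1-\langle\varepsilon\rangle_0)\simeq\partial_t\Delta$. Thus

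$$D(\boldsymbol q,\omega)=C(\boldsymbol q,\omega)\,\partial_t\Delta+O(1).\tag{S3}$$

Inserting this into Eq. (2) gives

$$W=V-AV^2(\partial_t\Delta)^2+O(V^2\partial_t\Delta),\qquad A=\frac12\int\frac{d^dq\,d\omega}{(2\pi)^{d+1}}\,C^2.\tag{S4}$$

It remains to show that $0<A<\infty$. The response per site has dimension one, so $C\propto Q^{1/\nu-2}$ at small $Q$. The integral $\int dQ\,Q^{2/\nu-2}$ converges there.

At large $\omega$ we use the $f$-sum rule. The hopping energy along each axis is $t\,\partial_tE_N/d$, where $E_N$ is the energy of $|N\rangle$. Hence

$$\lim_{\omega\to\infty}\omega^2\chi_N=\langle N|[\rho_{-\boldsymbol q},[\mathcal H,\rho_{\boldsymbol q}]]|N\rangle=-\frac{2t}d\,\partial_tE_N\sum_{i=1}^d(1-\cos q_i).\tag{S5}$$

The difference $E_1-E_0$ equals $\Delta$ plus a term whose $t$ derivative is finite at the tip. Therefore

$$\omega^2C\to-\frac{2t_c}d\sum_i(1-\cos q_i).$$

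So $C$ does not vanish identically, and it is square integrable at large $\omega$. This establishes $0<A<\infty$. The same argument applies in $d=3$, where $C$ is bounded at small $Q$ up to logarithms.

## II. RENORMALIZATION GROUP AND HIGHER ORDERS

We now show that the terms omitted from Eq. (3) are small in $d=2$. Eliminating short-distance modes is a nonsingular operation, so it produces local couplings with regular expansions in $V$. Terms that act on one component shift $t_c$, $\mu$, and $c$ by $O(V^2)$. We absorb them by measuring $r$ from the true tip.

By the $U(1)\times U(1)$ symmetry, the terms that couple the components are products of neutral operators:

$$\int d^2x\,\big[v\,\varepsilon_A\varepsilon_B+y\,(\varepsilon_AJ_B+J_A\varepsilon_B)+V'J_AJ_B+\cdots\big].\tag{S6}$$

Matching to Sec. I gives

$$v=-AV^2+O(V^3),\qquad y=O(V^2),\qquad V'=V+O(V^2).$$

The RG eigenvalue of each product is $3$ minus the sum of the two dimensions:

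$$y_v=\frac2\nu-3\approx-0.022,\qquad y_y=\frac1\nu-2\approx-0.51,\qquad y_{V'}=-1.$$

The omitted operators have eigenvalues no larger than $-1$ and coefficients $O(V^2)$.

All these couplings are irrelevant. For small $V$ they therefore stay small at every scale between the lattice spacing and $\xi$. Nonlinear terms in the flow of $v$ change it by a relative amount $O(V^2)$. First-order perturbation theory in Eq. (S6) is then accurate uniformly in $r$, and it gives

$$\gamma\simeq m\big[V'+v(\partial_t\Delta)^2\pm2y\,\partial_t\Delta\big],\tag{S7}$$

where the sign distinguishes particles from holes. Substituting $m=\Delta/c^2$ and $\Delta=\Delta_0r^\nu$ in the first two terms gives Eq. (4).

At the zero of $\gamma$ we have $|\partial_t\Delta|\simeq(AV)^{-1/2}$ and $\Delta\propto V^{1.02}$. The corrections, relative to the two leading terms, are:

- $O(V^{1/2})$ from the $y$ term;
- $O(V)$ from the corrections to $v$ and $V'$;
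- $O(V^{0.8})$ from the leading correction to XY scaling, whose exponent is about $0.79$ [13].

The zero therefore survives and is simple, with $d\gamma/d\ln r\simeq2(1-\nu)\gamma_*$. For $0<r<r_*$ we have $\gamma<0$ and $|\gamma|=O(V^2)$.

For $r\gg r_*$ and $t\gg V$, Eq. (2) gives $W\simeq V>0$. For $t\lesssim V\ll U$, the quasiparticles form a lattice gas with the on-site repulsion $V$ between unlike ones. The interaction is thus repulsive along the rest of the edge.

The same estimates exclude a competing transition at finite doping. By input (a), for $\delta n\gtrsim\xi^{-2}$ the inverse compressibility at $V=0$ is positive and at least of order one in scaling units. The small couplings in Eq. (S6) cannot change its sign. An instability is possible only for $\delta n\ll\xi^{-2}$, where the repulsion between like quasiparticles becomes logarithmically weak.

## III. EQUATION OF STATE IN TWO DIMENSIONS

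At energies $E\ll\Delta$ the quasiparticles are nonrelativistic and have interactions of range $\xi$. Summing the ladder diagrams at energy $-E$ gives the couplings

$$\frac{4\pi}{m\,u}=\ell,\qquad \frac{4\pi}{m\,u_{AB}}=\ell+\frac{4\pi}\gamma,\qquad\ell=\ln\frac{E_a}E.\tag{S8}$$

These relations define $E_a$ and $\gamma$ precisely, and $\gamma$ agrees with Eq. (S7) to leading order. Effective-range and three-body terms are smaller by a factor $\delta n\,\xi^2$, up to logarithms. With $u_\pm=u\pm u_{AB}$,

$$u_+=\frac{4\pi}{m\ell}\,\frac{1+\gamma\ell/2\pi}{1+\gamma\ell/4\pi},\qquad u_-=\frac{4\pi}{m\ell}\,\frac1{1+\gamma\ell/4\pi}.\tag{S9}$$

Since $u_->0$ in the range used below, the two components have the same quasiparticle density, $n=\delta n/2$. The Bogoliubov energy density is [8]

$$\begin{aligned}\mathcal E(n)&=u_+n^2+\frac12\sum_\pm\int\frac{d^2k}{(2\pi)^2}\Big[\sqrt{\epsilon_k(\epsilon_k+2u_\pm n)}-\epsilon_k-u_\pm n+\frac{(u_\pm n)^2}{2\epsilon_k+E}\Big]\\&=u_+n^2+\frac m{8\pi}\sum_\pm(u_\pm n)^2\ln\frac{\sqrt e\,u_\pm n}E.\end{aligned}\tag{S10}$$

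The corrections are of third order in $mu_\pm$. The ground state minimizes $\mathcal E-2\,\delta\mu\,n$.

For $\gamma\ge0$, both $u_\pm$ are positive at all scales. Choosing $E=\delta\mu$ makes the last term of Eq. (S10) smaller than the first by $O(1/\ell)$. Then $\mathcal E$ is convex and $\delta n=2\,\delta\mu/u_+$, which is Eq. (5).

For $\gamma<0$, $u_+$ vanishes at $E_0=E_ae^{-2\pi/|\gamma|}$, where $u_-=4|\gamma|/m$. Choosing $E=E_0$ gives

$$\mathcal E=\frac{2\gamma^2}{\pi m}\,n^2\Big(\ln\frac n{n_0}-1\Big),\qquad n_0=\frac{e^{-3/2}mE_0}{4|\gamma|}.\tag{S11}$$

The energy per quasiparticle, $\mathcal E/2n$, has its minimum at $n=n_0$. The density therefore jumps from $0$ to $2n_0$, which is Eq. (6). The jump occurs at

$$\delta\mu_c=-\frac{e^{-3/2}|\gamma|E_0}{4\pi}.\tag{S12}$$

The calculation is self-consistent because $mu_-\ll1$ and $n_0\xi^2\ll1$.

Pairs do not condense first. Their binding energy, given by the pole of $u_{AB}$, is $E_ae^{-4\pi/|\gamma|}\ll|\delta\mu_c|$. Finite droplets lie higher in energy per particle than the bulk because their gradient energy is positive.

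Inserting the slope of $\gamma$ from Sec. II gives, as $r\to r_*$ from below,

$$\ln\delta n_{\rm jump}\simeq-\frac{\pi r_*}{(1-\nu)\,\gamma_*\,(r_*-r)}.\tag{S13}$$

We can now identify the difference from Ref. [5], which sets $u_+=0$ and keeps the sixth-order term. Equation (S8) gives

$$\frac{du_+}{d\ell}=-\frac m{4\pi}(u^2+u_{AB}^2)<0,$$

so the flow does not preserve that condition. Moreover, $u_+=0$ with $u>0$ implies $u_{AB}<0$, and the $n^2\ln n$ term then dominates $n^3$ at low density. The continuous transition ends at $u_{AB}=0$ instead.

## IV. CUBIC LATTICE

In $d=3$ we set $c=1$. Near the tip the theory consists of two relativistic complex fields of mass $\Delta$, with interaction

$$\frac\lambda2\big(|\psi_A|^4+|\psi_B|^4\big)+\lambda_{AB}|\psi_A|^2|\psi_B|^2.$$

By input (b), $\lambda$ is small beyond some length that does not depend on $V$. Since $\varepsilon\propto|\psi|^2$, Sec. I gives $\lambda_{AB}\propto-V^2$ at that length. The other terms in Eq. (S6) are irrelevant by powers.

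With $l$ the logarithm of the length scale, the one-loop flow is

$$8\pi^2\frac{d\lambda}{dl}=-(5\lambda^2+\lambda_{AB}^2),\qquad8\pi^2\frac{d\lambda_{AB}}{dl}=-(4\lambda\lambda_{AB}+2\lambda_{AB}^2).\tag{S14}$$

The ratio $s=\lambda_{AB}/\lambda$ obeys $8\pi^2\,ds/dl=\lambda s(1-s)^2$, so a negative $s$ decreases monotonically. Dividing the two equations and integrating gives

$$\lambda=K\,|s|^{-5}(1-s)^4e^{-6/(1-s)}.\tag{S15}$$

The initial condition fixes $K\propto V^{10}$. The flow reaches $s=-1$ at

$$l_*\simeq\frac{8\pi^2}K\int_0^1\frac{x^4\,e^{6/(1+x)}}{(1+x)^6}\,dx\propto V^{-10}.\tag{S16}$$

There $\lambda\propto V^{10}$, so the one-loop flow is accurate, and $d(\lambda+\lambda_{AB})/dl=-\lambda^2/2\pi^2$. The nonrelativistic couplings are $u_\pm=[\lambda\pm\lambda_{AB}+O(\lambda^2)]/4\Delta^2$, evaluated at $l=\ln(1/\Delta)$. Hence $u_+$ has a simple zero at $\ln(1/\Delta_*)\simeq l_*$.

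To show that this zero is a TCP, we compute the energy at finite doping, following the method of Coleman and Weinberg [17]. Take $|\psi_\alpha|^2=n/2\Delta$ and define $M=2\Delta u_-n$. Near $\Delta_*$ we have $u_+\ll u_-$, so only the relative mode contributes at one loop. Its two frequencies solve

$$(k^2-\omega^2)(k^2+2M-\omega^2)=4\Delta^2\omega^2.$$

The sum and product of the roots in $\omega^2$ give

$$\tfrac12(\omega_1+\omega_2)=\sqrt{\Delta^2+p^2},\qquad p=\tfrac12\big(k+\sqrt{k^2+2M}\big).$$

The zero-point energy is $f(M)=(2\pi^2)^{-1}\int dk\,k^2\sqrt{\Delta^2+p^2}$. Since $k=p-M/2p$, an integration by parts gives

$$f=-\frac1{6\pi^2}\int_{\sqrt{M/2}}dp\,\frac{p\,(p-M/2p)^3}{\sqrt{\Delta^2+p^2}},$$

up to a cutoff-dependent quadratic polynomial in $M$. The terms through $M^2$ are absorbed into $\Delta$ and $u_+$. Thus $\mathcal E=u_+n^2+\tilde f(M)$, where $\tilde f=\tilde f'=\tilde f''=0$ at $M=0$ and

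$$\tilde f'''=\frac1{8\pi^2}\int_{\sqrt{M/2}}^\infty\frac{dp}{p^2\sqrt{\Delta^2+p^2}}=\frac{\sqrt{1+2\Delta^2/M}-1}{8\pi^2\Delta^2}>0.\tag{S17}$$

So $\mathcal E''$ increases strictly from $2u_+$. For $M\gg\Delta^2$ the result joins the quartic theory at $l<l_*$, which is stable. The transition is therefore continuous for $u_+\ge0$ and discontinuous for $u_+<0$.

For $M\ll\Delta^2$, Eq. (S17) reduces to the Lee-Huang-Yang form [7],

$$\mathcal E=u_+n^2+Bn^{5/2},\qquad B=\frac8{15\pi^2}\,m^{3/2}u_-^{5/2}.\tag{S18}$$

At $u_+=0$ this gives $\delta n=2(4\,\delta\mu/5B)^{2/3}$. For $u_+<0$, minimizing $\mathcal E/n$ gives $\delta n_{\rm jump}=8u_+^2/9B^2\propto(t-t_*)^2$.

## V. TRANSITION TEMPERATURE

In $d=2$ the components decouple at the TCP, up to corrections in powers of $T/\Delta$. Each is then a dilute Bose gas with $mu=4\pi/\ell$, where $\ell=\ln(E_a/T)$. Such a gas has its Berezinskii-Kosterlitz-Thouless transition at [18]

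$$\delta\mu=\frac{muT}\pi\ln\frac{\xi_\mu}{mu},\qquad\xi_\mu\approx13.2.$$

Hence $T_c\simeq\delta\mu\,\ell/(4\ln\ell)$.

In $d=3$ at $u_+=0$, let $n$ denote the condensate density of each component. The density mode does not depend on $n$ at one loop, and the relative mode has energy $\sqrt{\epsilon_k(\epsilon_k+2u_-n)}$. Define $Y=u_-n/T$ and $z=2\,\delta\mu/[u_-(mT)^{3/2}]$. The grand potential density, measured from its value at $n=0$, is $m^{3/2}T^{5/2}[\Phi(Y)-zY]$, with

$$\Phi(Y)=\frac{8Y^{5/2}}{15\pi^2}+\frac1{\sqrt2\,\pi^2}\int_0^\infty dx\,\sqrt x\,\ln\frac{1-e^{-\sqrt{x(x+2Y)}}}{1-e^{-x}}.\tag{S19}$$

Higher loops are smaller by $O(u_-m^{3/2}T^{1/2})$.

The ratio $\Phi/Y$ is positive and diverges as $Y\to\infty$. At small $Y$ it decreases:

$$\frac\Phi Y\simeq\frac{\zeta(3/2)}{(2\pi)^{3/2}}-\frac2{3\pi}\,Y^{1/2}.$$

It therefore attains a minimum $z_*>0$ at some $Y>0$. The condensate appears discontinuously at $z=z_*$, which gives

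$$T_c=\frac1m\Big(\frac{2\,\delta\mu}{z_*u_-}\Big)^{2/3}.\tag{S20}$$

A first-order thermal transition has also been found numerically in attractive continuum mixtures [19].

## VI. STRONGER INTER-COMPONENT REPULSION

We first consider large filling, $g\to\infty$ at fixed $gt$. At the center of the lobe, Eq. (1) becomes a rotor model with integer $n_{\alpha j}$ of either sign. Conjugating the $B$ rotors maps $V$ to $-V$ and exchanges $B$ particles with $B$ holes.

After this map, we write

$$-Vn_An_B=\frac V2(n_A^2+n_B^2)-\frac V2(n_A+n_B)^2$$

and decouple the last term on each time slice with a real Gaussian field $\phi$. The canonical partition function of the original model is

$$\mathcal Z_{N,-N'}=\langle z_N[\phi]\,z_{N'}[\phi]\rangle_\phi,$$

where $z_N$ is a trace of real matrices for one component. The Cauchy-Schwarz inequality gives $\mathcal Z_{1,0}^2\le\mathcal Z_{1,-1}\mathcal Z_{0,0}$, an argument in the spirit of Ref. [20]. Taking $T\to0$,

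$$E_{1,-1}-2E_{1,0}+E_{0,0}\le0\tag{S21}$$

for every hopping, every lattice size, and every $0\le V<U$.

Suppose that the tip in $d=2$ is governed by the decoupled XY fixed point. Particle-hole symmetry gives $y=0$, so the left side of Eq. (S21) is $[-V'+v(\partial_t\Delta)^2]/\mathcal N$ to leading order. Letting $\Delta\to0$ forces $v\le0$. Unless $v$ vanishes accidentally, the edges next to the tip are then of first order, without any assumption that $V$ is small.

For finite $g$, we examine the Landau coefficient $u_{AB}$ in Eq. (25) of the Supplementary Material of Ref. [5]. Let $P=g(U+V)-\mu$ and $H=U-P$ be the atomic particle and hole energies, and let $X_P=(g+1)/P^2$ and $X_H=g/H^2$. The intermediate energies in that equation are $2P+V$, $2H+V$, and $U-V$. The coefficient vanishes at $V=0$, and subtracting that value gives

$$\frac{u_{AB}}{(Zt)^4}=V\Big[\frac{X_P^2}{1+V/2P}+\frac{X_H^2}{1+V/2H}-\frac{2X_PX_H}{1-V/U}\Big].\tag{S22}$$

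The mean-field edge is $1/Zt=(g+1)/P+g/H$, and its tip is at $X_P=X_H$. There the bracket is negative for all $0<V<U$. It is positive as $P\to0$ or $H\to0$, so $u_{AB}$ changes sign on both edges.

At small $V$ the bracket equals $(X_P-X_H)^2-O(V)$, which is the mean-field form of Eq. (3). For $g=1$ and $V=0.9U$ it vanishes at $H\approx0.046U$ and at $P\approx0.13U$. These are the values $Zt/U\approx0.04$ and $0.06$ quoted in the main text. They are mean-field estimates of the zero of $\gamma$, not controlled results.
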